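# The number and powers of χ² solitons generated from a broad Airy wave through the parametric instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The downconversion of a second-harmonic beam, such as the truncated Airy wave (AW), is solved analytically for a broad beam and a weak seed in the one-dimensional χ⁽²⁾ system with diffraction and positive mismatch. An input with $N$ Zakharov–Shabat eigenvalues is proved to emit exactly $N$ pairs of solitons, which persist on the diffraction scale. Their power shares are found explicitly and do not depend on the seed. Fundamental-frequency "jets" vanish with the seed. AW inputs realize every $N$, and the conversion efficiency tends to 100% at large amplitudes.

---

Airy waves (AWs) are self-bending solutions of the linear paraxial equation [1,2]. They shed solitons in cubic media [3] and can be generated by three-wave mixing in quadratic ones [4]. A beam launched in the second harmonic (SH) of a quadratic medium may form solitons through its parametric instability against fundamental-frequency (FF) perturbations [5,6]. Mayteevarunyoo and Malomed simulated this process for AW inputs in one [7] and two [8] dimensions. They found up to three solitons, accompanied in one dimension by irregular jets, and measured their power shares. They gave no law for the number or the shares.

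The closest analytical results neglect diffraction. In the integrable three-wave model, each Zakharov–Shabat (ZS) eigenvalue of the pump passes to both daughter waves, after a delay logarithmic in the seed [9,10]. This decay has been observed [11] and was recently analyzed in detail [12]. However, a separated beam of any shape propagates unchanged in that model, which therefore cannot tell whether the daughters are self-trapped. The aim of this work is to prove that, in the full χ⁽²⁾ system, each daughter has precisely the amplitude and width of one fundamental soliton, and propagates as such. The result concerns broad beams at positive mismatch. It does not cover zero mismatch, where most simulations of Ref. [7] were run.

The FF and SH amplitudes obey the type-I equations [6,7]

$$
iu_z=-\tfrac12u_{xx}-u^*w,\qquad 2iw_z=qw-\tfrac12w_{xx}-\tfrac12u^2 . \tag{1}
$$

For $q=2k^2>0$ and a beam of width $1/\alpha$, set $X=\alpha x$, $t=\alpha^2z$, $u=2k\alpha U$, $w=k\alpha V$, and $c=k/\alpha$. Then

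$$
iU_t+\tfrac12U_{XX}+cU^*V=0,\qquad iV_t+\tfrac14V_{XX}-c^2V+cU^2=0 . \tag{2}
$$

Solutions in $H^1$ are global [13]. They conserve the power $P=\|U\|^2+\|V\|^2$, where $\|\cdot\|$ is the $L^2(dX)$ norm, and

$$
H=\int\left[\tfrac12|U_X|^2+\tfrac18|V_X|^2+\tfrac12c^2|V|^2-c\,\mathrm{Re}(U^2V^*)\right]dX .
$$

The input is an SH beam with a seed in the two phase-matched directions,

$$
V(X,0)=B_0(X),\qquad U(X,0)=\delta\left[f_+(X)e^{icX}+f_-(X)e^{-icX}\right]. \tag{3}
$$

The functions $B_0,f_\pm$ are *localized*, meaning that they and all their derivatives decay exponentially. The truncated AW of amplitude $W_0$ is

$$
B_0=\lambda\,\mathrm{Ai}(X)e^{X/A},\qquad \lambda=W_0/(k\alpha). \tag{4}
$$

The outcome is expressed through the ZS problem

$$
i\psi_X=\begin{pmatrix}\zeta&p\\p^*&-\zeta\end{pmatrix}\psi . \tag{5}
$$

Its Jost solutions are $\varphi\sim(e^{-i\zeta X},0)$ at $-\infty$ and $\tilde\varphi\sim(0,e^{i\zeta X})$ at $+\infty$. For real $\zeta$, $\varphi\sim(ae^{-i\zeta X},be^{i\zeta X})$ at $+\infty$, with $|a|^2+|b|^2=1$. The eigenvalues are the zeros $\zeta_j$ of $a$ in $\mathrm{Im}\,\zeta>0$, where $\varphi=\kappa_j\tilde\varphi$. We call $p$ *stable* if $a\neq0$ for $\mathrm{Im}\,\zeta\ge0$. This property is open in $L^1$.

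The following facts are standard [14–17]. A Schwartz potential $p$ with simple eigenvalues and no real zeros of $a$ is the Darboux transform of a stable Schwartz potential $p_r$ with the same $b$, its *residual*:

$$
p=p_r+2i\sum_{j,l}\psi_{j,1}(\Gamma^{-1})_{jl}\psi_{l,2}^*,\qquad \Gamma_{jl}=\frac{i\psi_j^\dagger\psi_l}{\zeta_l-\zeta_j^*}. \tag{6}
$$

Here $\psi_j(X)$ is the unit vector along $\varphi-\kappa_j\tilde\varphi$, computed for $p_r$ at $\zeta_j$. The $N$-solitons are the potentials with $N$ eigenvalues and $p_r=0$. The trace formulas read

$$
\|p\|^2-4\sum_j\mathrm{Im}\,\zeta_j=\|p_r\|^2=\frac1\pi\int\ln|a|^{-2}d\xi,\qquad
\int(|p_r'|^2-|p_r|^4)\,dX=\frac4\pi\int\xi^2\ln|a|^{-2}d\xi . \tag{7}
$$

A stable $p$ with $p',Xp\in L^2$ is determined by $b$. Finally, the nonlinear Schrödinger equation

$$
i\Psi_t+\tfrac12\Psi_{YY}+|\Psi|^2\Psi=0 \tag{8}
$$

preserves the Schwartz class and $a$, and multiplies $\kappa_j$ by a factor depending only on $\zeta_j$ and $t$. Its solitons, with SH component $\Psi^2/c$, are the large-$c$ form of the χ⁽²⁾ solitons [6].

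Two conditions are imposed on the input.

- **(a)** For $p=B_0$, the function $a$ has no real zeros, and its eigenvalues $\zeta_j=\xi_j+i\eta_j$, $j=1,\dots,N$, are simple.
- **(b)** The overlaps $I_j=\int[f_+^*\varphi_1(X,\zeta_j)+f_-\varphi_2(X,\zeta_j)]\,dX$ are nonzero.

Condition (a) holds on an open dense set of profiles [16], and (b) holds almost surely for a nondegenerate Gaussian seed.

Let $B_r$ be the residual of $B_0$. Let $T_*\in(0,\infty]$ be the first $t$ at which the freely diffracting residual, $e^{it\partial_X^2/4}B_r$, ceases to be stable. It depends only on $B_0$.

**Main result.** *Assume (a) and (b), and fix $T<T_*$. For every sufficiently small $\delta>0$ there are exact $N$-soliton solutions $\Psi_\pm^{\rm sol}$ of Eq. (8), with eigenvalues $\zeta_j/2+O(\delta^2)$, and positive constants $c_\delta,C_\delta,\gamma_\delta$, such that for $c\ge c_\delta$ and $0\le t\le T$,*

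$$
\begin{aligned}
\Big\|U-\sum_\pm e^{\pm icX-ic^2t/2}\,\Psi^{\rm sol}_\pm(X\mp ct,t)\Big\|&\le C\delta+C_\delta\left(c^{-1}+e^{-\gamma_\delta ct}\right),\\
\big\|V-e^{-ic^2t}e^{it\partial_X^2/4}B_r\big\|&\le o(1)+C_\delta\left(c^{-1}+e^{-\gamma_\delta ct}\right).
\end{aligned}\tag{9}
$$

*Here $C$ is independent of $\delta$ and $c$, and $o(1)$ refers to $\delta\to0$. If the $\eta_j$ are distinct, then, up to $o(1)$ in $L^2$,*

$$
\Psi_\pm^{\rm sol}=\sum_{j=1}^N\eta_j\,\mathrm{sech}\big[\eta_j(Y+\xi_jt-Y_j^\pm)\big]\,e^{-i\xi_jY+i(\eta_j^2-\xi_j^2)t/2+i\phi_j^\pm}, \tag{10}
$$

*with $Y_j^\pm=\mp\eta_j^{-1}\ln(1/\delta)+O(1)$. Thus, in the limit $c\to\infty$ followed by $\delta\to0$, the FF field consists of exactly $2N$ solitons, and each member of the $j$-th pair carries the share*

$$
P_j/P=2\eta_j/\|B_0\|^2 . \tag{11}
$$

Behind this result is a coincidence of two areas. The three-wave decay emits sech beams with $\int|U|\,dX=\pi$, which is also the area of every soliton of Eq. (8). If the coefficient $1/4$ in Eq. (2) were replaced by $d$, the cubic term in Eq. (8) would acquire the factor $1/(4d)$, and the match would be lost.

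The proof has six steps. Below, $\tau=ct$, $D=-i\partial_X$, $\langle X\rangle=(1+X^2)^{1/2}$, and $\gamma$ denotes small positive constants. Implied constants never depend on $c$. In the third, fifth and sixth steps they may depend on $\delta$.

*The first step is a local-decay estimate for a stable pump*, obtained by Kato's resolvent method [18]. Fix a smooth real function $\Omega$ with $\Omega'\ge1/4$, $\Omega(s)=s+s^2/2$ for $|s|\le1/2$, and $\Omega(s)=s$ for large $|s|$. Put $D_c=c\,\Omega(D/c)$ and $D_\infty=D$, and consider

$$
y_\tau=-i\begin{pmatrix}D_c&-p\\p^*&-D_c\end{pmatrix}y+W(X,\tau)y+g . \tag{12}
$$

Let $p$ be stable, continuous and $O(\langle X\rangle^{-3})$. We claim that, if $c\le\infty$ is large and $\sup\langle X\rangle^2|W|$ is small, then on any interval starting at $\tau_1$,

$$
\sup_\tau\|y\|^2+\int\|\langle X\rangle^{-1}y\|^2d\tau\lesssim\Big(\|y(\tau_1)\|+\int\|g\|\,d\tau\Big)^2 . \tag{13}
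$$

Let $R(\mu)=(D_c-\mu)^{-1}$. Replace the symbol of $D_c$ by its tangent, of slope $v$, at the point $\xi_0$ where it equals $\mathrm{Re}\,\mu$. The symbols differ by $O((\xi-\xi_0)^2/c)$, and both denominators are at least $|\xi-\xi_0|/4$ in modulus. Hence, in operator norm and uniformly in $\mu$,

$$
R(\mu)=v^{-1}(D-\nu)^{-1}+O(1/c),\qquad \nu=\xi_0+i\,\mathrm{Im}\,\mu/v .
$$

The kernel of $(D-\nu)^{-1}$ is a one-sided exponential of modulus at most one. So $\langle X\rangle^{-1}R\langle X\rangle^{-1}$ is uniformly bounded.

Solving the Laplace transform of Eq. (12) with $W=0$ amounts to inverting $1-K_c(\mu)$ for $\mathrm{Im}\,\mu>0$, in the norm $\|\langle X\rangle^{-1}\cdot\|$, where $K_c=R(\mu)pR(-\mu)p^*$. The operator $K_\infty$ is compact and continuous up to the real axis. A null vector of $1-K_\infty$ would give a solution $(y_2^*,y_1^*)$ of Eq. (5) at $\zeta=-\mu^*$ proportional to both Jost solutions, which stability excludes.

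For bounded $\mu$, $K_c\to K_\infty$ uniformly. For large $|\mu|$, approximate $p$ by a smooth compactly supported function and integrate by parts in the kernel of $R(\mu)pR(-\mu)$. This gains a factor $|\nu(\mu)-\nu(-\mu)|^{-1}\lesssim|\mu|^{-1}$, so $K_c$ is small. The inverse is therefore uniformly bounded.

By the Paley–Wiener theorem, the response to a source $g$ with zero data obeys $\|\langle X\rangle^{-1}y\|_{L^2_{X,\tau}}\lesssim\|\langle X\rangle g\|_{L^2_{X,\tau}}$. For $p=W=0$, Eq. (13) follows from $\Omega'\ge1/4$ and the Plancherel and Duhamel formulas. Subtract this free solution, treat the remaining potential terms as sources, and absorb $Wy$. This bounds the integral in Eq. (13). The identity for $d\|y\|^2/d\tau$ then bounds the supremum.

*The second step shows that the three-wave stage leaves a stable pump.* This stage is governed by

$$
(\partial_\tau\pm\partial_X)F_\pm=iF_\mp^*B,\qquad B_\tau=2iF_+F_-,\qquad (F_\pm,B)|_{\tau=0}=(\delta f_\pm,B_0). \tag{14}
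$$

The densities $n_\pm=|F_\pm|^2+|B|^2/2$ have fluxes $\pm|F_\pm|^2$. Thus $Q_+=\int_{-\infty}^Xn_+$ and $Q_-=\int_X^\infty n_-$ satisfy $\partial_\tau Q_\pm=-|F_\pm|^2$, and

$$
\int_0^\infty|B_\tau|\,d\tau\le2\sqrt{Q_+(X,0)Q_-(X,0)}\lesssim e^{-\gamma|X|}.
$$

It follows that the solution is global, $|B|\lesssim e^{-\gamma|X|}$, and $B$ has a pointwise limit $B_\infty$.

The same flux bounds give a sequence $\tau_n\to\infty$ along which $F_\pm\to0$ in $L^2_{\rm loc}$. Therefore $Q_+$ decreases to the continuous function $\frac12\int_{-\infty}^X|B_\infty|^2$, locally uniformly by Dini's theorem. The last inequality, applied on $[\tau,\infty)$, now shows that $B\to B_\infty$ uniformly. The power in $X>\tau+L$ is also nonincreasing, so

$$
\int_{-\infty}^{-L}(|F_+|+|B|)\,dX+\int_{\tau+L}^\infty(|F_+|+|F_-|+|B|)\,dX\lesssim e^{-\gamma L}. \tag{15}
$$

Equations (14) are the compatibility conditions of the Lax pair [9]

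$$
i\Phi_X=\begin{pmatrix}\zeta&F_+&B\\F_+^*&0&F_-\\B^*&F_-^*&-\zeta\end{pmatrix}\Phi,\qquad
i\Phi_\tau=\begin{pmatrix}0&-F_+&0\\-F_+^*&\zeta&F_-\\0&F_-^*&0\end{pmatrix}\Phi . \tag{16}
$$

Take the solution with $m=e^{i\zeta X}\Phi\to(1,0,0)$ at $-\infty$. For $\mathrm{Im}\,\zeta\ge0$, the $X$-propagator of $m$ is a contraction. Hence $|m|$ is nonincreasing in $X$, and $m$ is Lipschitz in the potentials with respect to the $L^1$ norm.

The function $S_1(\zeta)=m_1(+\infty)$ is independent of $\tau$. It is even in $\delta$, by conjugation with $\mathrm{diag}(1,-1,1)$, so it equals $a+O(\delta^2)$. Its only zeros in $\mathrm{Im}\,\zeta\ge0$ are therefore simple ones at $\tilde\zeta_j=\zeta_j+O(\delta^2)$.

At $\tilde\zeta_j$ the growing component is absent, so $\Phi$ is bounded and tends to $(0,\beta_j,0)$ at $+\infty$. The second equation in (16) gives $\beta_j(\tau)=\beta_j(0)e^{-i\tilde\zeta_j\tau}$. Integrate the equation for $\Phi_1$ from $+\infty$, and those for $\Phi_{2,3}$ from $\tau+L$. For large $L$, Eq. (15) yields

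$$
\sup_{X\ge\tau+L}|\Phi|\le2|\Phi(\tau+L)|,\qquad|\beta_j(\tau)-\Phi_2(\tau+L)|\lesssim e^{-\gamma L}|\Phi(\tau+L)|. \tag{17}
$$

In particular, $\Phi$ is bounded at $\tau=0$ uniformly in $\delta$, and dominated convergence gives

$$
\beta_j(0)=-i\int(F_+^*\Phi_1+F_-\Phi_3)\,dX=-i\delta\,[I_j+o(1)]\ne0 .
$$

By Eq. (15), $(m_1,m_3)$ converges along $\tau_n$, at fixed $X$, to the normalized Jost solution of $B_\infty$, while $m_2\to0$. The wave $F_-$ on the far left does not matter, since it does not act on $(1,0,0)$. Monotonicity of $|m|$ gives $|a_\infty|\ge|S_1|$ for $\mathrm{Im}\,\zeta>0$, and by continuity on the real axis. At $\tilde\zeta_j$, monotonicity and Eq. (17) give

$$
|m(X,\tau)|\ge\tfrac12e^{-L\,\mathrm{Im}\,\tilde\zeta_j}|\beta_j(0)|\qquad(X\le\tau+L).
$$

So $a_\infty(\tilde\zeta_j)\neq0$ as well, and $B_\infty$ is stable.

*The third step proves that the waves separate exponentially fast.* Let $\mathcal E$ be the class of smooth functions on $\tau\ge0$ which, with each of their derivatives, are $O(e^{-\gamma(|X|+\tau)})$ for some $\gamma$. A *beam of velocity $n$ and degree $d$* is a sum $\sum_{i\le d}\tau^ig_i(X-n\tau)$ with localized $g_i$, plus an element of $\mathcal E$.

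We claim that $F_\pm$ and $B$ are beams of degree zero and velocities $\pm1,0$. We also claim that, for localized data and sources in $\mathcal E$, the solutions of

$$
(\partial_\tau\pm\partial_X)y_\pm=i(By_\mp^*+F_\mp^*y_0)+g_\pm,\qquad\partial_\tau y_0=2i(F_+y_-+F_-y_+)+g_0, \tag{18}
$$

$$
(\partial_\tau+3\partial_X)y_3=iF_+^*y_2+g_3,\qquad(\partial_\tau+2\partial_X)y_2=2iF_+y_3+g_2 \tag{19}
$$

are beams of degree zero, each with its own transport velocity.

It suffices to show that the right-hand sides, multiplied by $e^{\gamma(|X|+\tau)}$, lie in $L^2_{X,\tau}$. Indeed, integration along characteristics then gives $|y_n|\le H_n(X-n\tau)$, with $H_n$ in an exponentially weighted $L^2$ space. Each coupling term involves three distinct velocities, so a second integration and the Cauchy–Schwarz inequality give $|y_n|\lesssim e^{-\gamma|X-n\tau|}$. Successive $X$-derivatives solve the same linear systems, with sources already bounded by induction; the derivatives of $(F_\pm,B)$ solve Eq. (18). The $\tau$-derivatives follow from the equations. Thus all right-hand sides lie in $\mathcal E$, and one more integration proves the claims.

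For Eq. (14), the vector $e^{\gamma\tau}(e^{-\gamma X}F_+,e^{\gamma X}F_-^*)$ solves Eq. (12) with $c=\infty$ and $p=B_\infty$. The term $W$ is small when $\gamma$ is small and $\tau$ is large. By Eq. (13) this vector is bounded in $L^2$, which gives the required bound on $BF_\mp^*$, and hence the pointwise bounds on $F_\pm$.

For Eq. (18), take a smaller $\gamma$ and set

$$
Z_1=e^{\gamma\tau}\sum_\pm\|e^{\mp\gamma X}y_\pm\|,\qquad Z_2^2=\sum_\pm\int e^{\pm6\gamma X}(2|y_\mp|^2+|y_0|^2)\,dX .
$$

Estimate (13) gives $Z_1\lesssim1+\int_0^\tau e^{-\gamma s}Z_2\,ds$. In the derivative of each summand of $Z_2^2$, the terms with $F_\pm$ cancel and the transport term is nonpositive. This gives $Z_2\lesssim1+\int_0^\tau e^{-\gamma s}Z_1\,ds$. Both quantities are bounded by Gronwall's inequality.

For Eq. (19), the same cancellation bounds $\int e^{-2\gamma(X-2\tau)}(2|y_3|^2+|y_2|^2)\,dX$. In both cases the required bound on the right-hand sides follows.

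*The fourth step identifies the outgoing beams.* Write $F_\pm=\Psi_\pm(X\mp\tau)$ modulo $\mathcal E$. Only $\Psi_+$ needs treatment, since the reflection $X\to-X$ exchanges $F_\pm$ and preserves (a) and (b).

The upper-left block of the first matrix in Eq. (16) is the ZS matrix at $\zeta/2$, plus a multiple of the identity. Let $\tau\to\infty$ and use the $L^1$ continuity of $m$. Then $(m_1,m_2)(\tau+Y,\tau)$ tends to $a_\infty(\zeta)e^{i\zeta Y/2}\varphi(Y,\zeta/2)$, where $\varphi$ belongs to $\Psi_+$. For real $\zeta$, write $\Phi\sim(S_1e^{-i\zeta X},S_2,S_3e^{i\zeta X})$ at $+\infty$; both $|S_2|$ and $S_3$ are conserved. The scattering data $a_+,b_+,\kappa_j$ of $\Psi_+$ therefore satisfy

$$
S_1=a_\infty(\zeta)a_+(\zeta/2),\quad|S_2|=|a_\infty(\zeta)b_+(\zeta/2)|,\quad S_3=b_\infty,\quad\beta_j(0)=a_\infty(\tilde\zeta_j)\kappa_j , \tag{20}
$$

where the last relation uses Eq. (17).

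Integration by parts at $\tau=0$ gives $S_2=O(\delta\langle\zeta\rangle^{-1})$ and $S_3=O(\langle\zeta\rangle^{-2})$, uniformly in $\delta$. Since $|a_\infty|\ge|S_1|\gtrsim1$ on the real axis, Eqs. (20) and (7) show that $\Psi_+$ has exactly the eigenvalues $\tilde\zeta_j/2$, and a residual of norm $O(\delta)$.

By Eq. (7), $B_\infty$ is bounded in $H^1$ as $\delta\to0$, and it is uniformly exponentially decaying. Every limit point has the same $b$ as $B_0$ and is stable by Hurwitz's theorem. So $B_\infty\to B_r$ in $L^1\cap L^2$. The free waves $\mathcal B(t)=e^{it\partial_X^2/4}B_\infty$ converge in $L^2$ with $\|X\mathcal B\|$ bounded, hence in $L^1$, uniformly on $[0,T]$. For small $\delta$, $\mathcal B(t)$ is thus stable throughout $[0,T]$.

Now evolve $\Psi_+$ by Eq. (8). Its residual $p_r$ has norm $O(\delta)$ at every $t$. Let $\Psi_+^{\rm sol}$ be the $N$-soliton solution with the same eigenvalues and $\kappa_j$. The matrix $\Gamma$ in Eq. (6) is the entrywise product of a positive definite Cauchy matrix and a Gram matrix with unit diagonal. By Schur's theorem it is uniformly positive, so the sum in Eq. (6) is Lipschitz in the directions $\psi_j$.

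At the eigenvalues, the Volterra equations for $p_r$ and Young's inequality give

$$
\|e^{i\zeta Y}\varphi_1-1\|_{L^\infty}\lesssim\delta^2,\qquad\|e^{i\zeta Y}\varphi_2\|_{L^2\cap L^\infty}\lesssim\delta ,
$$

and likewise for $\tilde\varphi$. The angle between $\psi_j$ and its value for $p_r=0$ is then bounded by a constant times $|e^{i\zeta Y}\varphi_2|+|e^{-i\zeta Y}\tilde\varphi_1|$, plus $O(\delta^2)$ times a sech function. Hence

$$
\|\Psi_\pm(t)-\Psi_\pm^{\rm sol}(t)\|\le C\delta , \tag{21}
$$

a simple case of the uniform multisoliton stability of Ref. [19].

By Eq. (20), $|\kappa_j|$ is comparable to $\delta$. For $p_r=0$, each $\psi_j$ is exponentially close to a coordinate direction away from $Y=\eta_j^{-1}\ln\delta+O(1)$. For distinct $\eta_j$ these points separate, and the usual splitting into single solitons with bounded shifts [14] gives Eq. (10).

*The fifth step constructs approximate solutions of Eq. (2) to any order.* Put $h=1/c$, $\Theta_n=ncX-n^2c^2t/2$, and

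$$
U=\sum_{n\ \rm odd}\sum_lU_{nl}\,e^{i\Theta_n-ilc^2t},\qquad V=\sum_{n,l}V_{nl}\,e^{2i\Theta_n-i(l+1)c^2t},
$$

with integer $n,l$. Equations (2) hold if

$$
\begin{aligned}
lU_{nl}+h\left[i(\partial_\tau+n\partial_X)U_{nl}+(U^*V)_{nl}\right]+\tfrac12h^2\partial_X^2U_{nl}&=0,\\
lV_{nl}+h\left[i(\partial_\tau+n\partial_X)V_{nl}+(U^2)_{nl}\right]+\tfrac14h^2\partial_X^2V_{nl}&=0 .
\end{aligned}\tag{22}
$$

The modes $U_{nl},U_{n'l'},V_{n''l''}$ interact when $2n''=n+n'$ and $l''+1=l+l'+(n-n')^2/4$. Call a mode *free* if $l=0$ and *slaved* otherwise. Three free modes interact only if $|n-n'|=2$.

For the inner expansion, expand the amplitudes in powers of $h$ at fixed $(X,\tau)$, starting from $U_{\pm1,0}=F_\pm$ and $V_{00}=B$. By induction, at order $j$ finitely many amplitudes are nonzero. Each is a beam of velocity $n$ and degree at most $j$, or at most $j-1$ if it is slaved.

Indeed, slaved amplitudes are given explicitly by lower orders. Free amplitudes solve Eq. (18), Eq. (19), its mirror image, or an uncoupled transport equation. Their initial values are chosen to cancel the slaved amplitudes with the same $n$, so Eq. (3) holds exactly. Products of beams with different velocities lie in $\mathcal E$. Products with equal velocities feed only that velocity, and in a free equation they contain a slaved factor, so their degree is at most $j-1$. Integrating these polynomial sources in $\tau$ and subtracting the result leaves sources in $\mathcal E$, to which the third step applies.

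For the outer expansion, treat each $n$ separately in the variables $Y=X-n\tau$ and $t$. Keep only products with that $n$, and replace $\partial_\tau+n\partial_X$ by $h\partial_t$. Slaved amplitudes are again explicit. At leading order, $V_{\pm1,-1}=h\Psi_\pm^2$ gives Eq. (8) for $U_{\pm1,0}=\Psi_\pm$, while $V_{00}=\mathcal B$ and the other free modes vanish. No three free modes interact here. Hence the free amplitudes of each higher order solve linear Schrödinger systems with Schwartz coefficients and sources, and are Schwartz on $[0,T]$.

As outer initial values, take the $\tau^0$ coefficients of the inner polynomial parts. These polynomial parts, rewritten with $\tau=t/h$, solve the outer recursion as formal series in $h$ and $t$. By uniqueness, they are the Taylor series of the outer amplitudes at $t=0$.

Truncate both expansions at order $J$. On $c^{1/2}\le\tau\le2c^{1/2}$ their amplitudes differ by $O(h^{J/2})$ in every Sobolev norm. For $\tau\ge c^{1/2}$, products of different beams are smaller than any power of $h$. A smooth cutoff in $\tau$ thus joins the expansions into a pair $(U_a,V_a)$ which solves Eq. (2) up to $O(c^{2-J/2})$ in $L^2$. Its $H^1$ norm is $O(c)$, and

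$$
\Big\|U_a-\sum_\pm e^{i\Theta_{\pm1}}\Psi_\pm(X\mp\tau,t)\Big\|+\|V_a-e^{-ic^2t}\mathcal B\|\lesssim h+e^{-\gamma\tau}. \tag{23}
$$

Moreover, $|U_a|+|V_a|\lesssim1$. Since $h\tau\le4/\tau$ in the inner region and $h\le T/\tau$ everywhere, for $\tau\ge1$ we have

$$
\sup_X|V_a-e^{-ic^2t}\mathcal B|+\sup_{|X|\le\tau/2}|U_a|\lesssim1/\tau . \tag{24}
$$

The constants in these pointwise bounds are independent of $J$ once $c\ge c(J)$, because terms beyond the first order carry an extra factor $O(c^{-1/2})$.

*The sixth step controls the error* $r=U-U_a$, $s=V-V_a$. A direct Gronwall estimate would lose a factor $e^{Cc}$. We show that only a fixed power of $c$ is lost, which a high-order approximation can absorb, as in Ref. [20]. The error obeys

$$
ir_t+\tfrac12r_{XX}+c(V_ar^*+U_a^*s)=G_1,\qquad is_t+\tfrac14s_{XX}-c^2s+2cU_ar=G_2 ,
$$

where $G$ contains the defect of the approximation and the quadratic terms. In the derivative of $E=2\|r\|^2+\|s\|^2$ the terms with $U_a$ cancel. For $\tau\ge1$, Eq. (24) gives

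$$
E_t=-4c\,\mathrm{Im}\Big[e^{-ic^2t}\int\mathcal B\,r^{*2}dX\Big]+O\big(E/t+\|G\|\sqrt E\big). \tag{25}
$$

Work on an interval $[t_1,(1+\theta)t_1]$ with $t_1\ge h$. Let $\bar E$ be the supremum of $E$ there, and $\mathcal G=\int\|G\|\,dt$. Let $\chi$ be an even smooth cutoff, equal to 1 on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Write the integral in Eq. (25) in terms of the wave numbers $\xi,\xi'$ of the two factors $r$. Its *resonant part* is obtained by inserting $\chi(\xi/c-1)\chi(\xi'/c+1)+(\xi\leftrightarrow\xi')$.

In the remaining part, the range $|\xi+\xi'|>c/10$ contributes $O(E)$ to $E_t$, because $\mathcal B$ is Schwartz. Elsewhere $|\xi|$ and $|\xi'|$ are both above $1.15c$ or both below $0.85c$. The frequency $(\xi^2+\xi'^2)/2-c^2$ then exceeds $c^2/4$ in modulus. Integrate by parts in $t$, as in the normal-form method [21], using

$$
\|\partial_t(e^{i\xi^2t/2}\hat r)\|\lesssim c\sqrt E+\|G\| .
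$$

The nonresonant contribution to the change of $E$ is thus $O\big((\theta+h)\bar E+\mathcal G\sqrt{\bar E}\big)$.

For the resonant part, introduce

$$
y=\chi(X/\tau)\,\chi(D/c)\left(e^{-i\Theta_1}r,\ e^{i\Theta_{-1}}r^*\right).
$$

That part contributes $O(c\|\langle X\rangle^{-1}y\|^2+E/t)$ to $E_t$. The vector $y$ solves Eq. (12) with $p=\mathcal B(t_1)$ and

$$
|W|\lesssim\theta\langle X\rangle^{-2},\qquad\|g\|\lesssim\sqrt E/\tau+h\|G\| .
$$

To verify this, note that $D_c=D+D^2/(2c)$ on the range of $\chi(D/c)$. The commutators of $\chi(D/c)$ with $\mathcal B$ and with $\chi(X/\tau)$ are $O(h)$. The commutators of $\chi(X/\tau)$ with $\partial_\tau$ and $D_c$ are $O(1/\tau)$. The terms with $U_a^*s$ and $V_a-e^{-ic^2t}\mathcal B$ are bounded by Eq. (24).

Estimate (13) holds uniformly on the compact family of stable potentials $\mathcal B(t)$, $0\le t\le T$. Collecting terms, we obtain

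$$
\bar E\lesssim E(t_1)+(\theta+h)\bar E+\mathcal G^2 .
$$

Fix $\theta$ small enough to absorb the middle term. The range $h\le t\le T$ is covered by $O(\ln c)$ such intervals, and Gronwall's inequality covers $t\le h$. As $E(0)=0$,

$$
\sqrt{E(t)}\lesssim c^K\int_0^t\|G\|\,dt', \tag{26}
$$

with $K$ independent of $J$.

Conservation of $P$ and $H$, with the Gagliardo–Nirenberg inequality, gives $\|U_X\|\lesssim c$. Hence $\sup|r|\lesssim c^{1/2}E^{1/4}$, and $\|G\|\lesssim c^{2-J/2}+c^{3/2}E^{3/4}$. For $J\ge6K+14$, a continuity argument in Eq. (26) yields $\sqrt E\lesssim c^{K+2-J/2}\le h$ on $[0,T]$. Together with Eqs. (21), (23) and $B_\infty\to B_r$, this proves the main result. ∎

We now turn to the AW input (4), whose Fourier transform is $\lambda\exp[(A^{-1}-i\xi)^3/3]$. Its area and the shares (11) are

$$
\Lambda=\int B_0\,dX=\lambda e^{1/(3A^3)},\qquad\frac{P_j}P=\frac{2\eta_j}{\lambda^2}\sqrt{\frac{8\pi}A}\,e^{-2/(3A^3)}. \tag{27}
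$$

Equation (5) implies $\eta_j\le\max|B_0|$, so each share is $O(\lambda^{-1}A^{-1/2})$ for $A\ge1$.

Klaus and Shaw [22] proved that a real potential with area above $(n-\frac12)\pi$ has at least $n$ eigenvalues. For a positive single-lobe potential, the largest such $n$ is the exact count, and the eigenvalues are simple. Since $a(0)=\cos\Lambda$, every AW satisfying (a) generates

$$
2N\ge2\left\lfloor\Lambda/\pi+\tfrac12\right\rfloor \tag{28}
$$

solitons. The example with $q=1$ in Fig. 6 of Ref. [7] has $c\approx8.3$ and, for $A=10$, $\Lambda\approx4.25$. The right-hand side of Eq. (28) is then 2, consistent with the two solitons found there.

*Every $N$ is realized by an exact AW.* For real $p$, put $\omega=\sqrt{\zeta^2+p^2}$, $\tan\vartheta=p/\zeta$, and $\psi=e^{-i\vartheta\sigma_2/2}y$, where $\sigma_i$ are the Pauli matrices. Equation (5) becomes

$$
iy'=\left(\omega\sigma_3-\tfrac12\vartheta'\sigma_2\right)y,\qquad\vartheta'=\zeta p'/\omega^2 . \tag{29}
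$$

For a Gaussian $p$ and real $\zeta\neq0$, the angle $\arctan|y_2/y_1|$ changes by at most $\frac12\int|\vartheta'|\,dX<\pi/2$, so $a\ne0$. A Gaussian with $\cos\Lambda\neq0$ thus satisfies (a), with equality in Eq. (28). The Fourier transform above shows that, as $A\to0$ at fixed $\Lambda$, the AW converges in $L^1$ to this Gaussian, after a shift and an area-preserving dilation. Hence (a) and the equality hold for all sufficiently small $A$.

*At large amplitudes the conversion is complete.* For fixed $A$ and inputs satisfying (a),

$$
2\sum_jP_j/P=1-O(\lambda^{-1/2}),\qquad\lambda\to\infty . \tag{30}
$$

To prove it, take $0\le\arg\zeta\le\pi/4$, where $|\omega|\ge\max(|\zeta|,|p|)$ and $\mathrm{Im}\,\omega\ge0$. Let $|\zeta|\ge\rho=C_0\sqrt\lambda$, with $C_0$ large. The substitution $y=[1+\vartheta'\sigma_1/(4i\omega)]\tilde y$ removes the $\sigma_2$ term from Eq. (29). It leaves a perturbation whose $L^1$ norm is at most a constant times

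$$
\int\left[\frac{|p''|}{|\zeta|^2}+\frac{|\zeta|\,p'^2}{(|\zeta|^2+p^2)^2}\right]dX\lesssim\frac\lambda{|\zeta|^2}.
$$

In the second term, each interval of monotonicity contributes $O(|\zeta|^{-2}\max|p'|)$. These maxima sum to $O(\lambda)$, since each lobe has one extremum and the lobes decay exponentially in $X$.

Volterra iteration now gives $a=e^{-i\int(\omega-\zeta)dX}[1+O(\lambda/|\zeta|^2)]$, and $b=O(\lambda/\zeta^2)$ for real $\zeta$. Negative $\zeta$ follow by symmetry. The range $|\xi|>\rho$ therefore contributes $O(\lambda^{1/2})$ to $\|B_r\|^2$ in Eq. (7). As $|\omega-\zeta|\le|p|$, we have $-\ln|a(\rho e^{i\pi/4})|\lesssim\lambda$. Poisson's inequality for the nonpositive subharmonic function $\ln|a|$ then gives $\int_{-\rho}^\rho\ln|a|^{-1}d\xi\lesssim\rho\lambda$. So $\|B_r\|^2=O(\lambda^{3/2})$, whereas $\|B_0\|^2\propto\lambda^2$. This proves Eq. (30).

Since $B_0$ may be complex, the main result also applies to the pairs of oppositely bending AWs of Ref. [7], for any separation and phase shift at which (a) holds.

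The sign of the mismatch is essential. For $q=-2k^2$, the $c^2$ terms in Eq. (2) and in $H$ change sign. The invariant $H+c^2P/2$ is then $O(1+c^2\delta^2)$, and its quadratic part controls $\|U_X\|^2+c^2\|U\|^2$. Its cubic part is $O(c\|U\|^{3/2}\|U_X\|^{1/2})$, which is smaller by a factor $c^{-1/2}$. Therefore $\|U\|^2\lesssim\delta^2+c^{-2}$ at all distances. This accords with the absence of solitons at $q=-1$ in Ref. [7].

In conclusion, for broad SH beams at positive mismatch, the number, shapes and powers of the emitted χ⁽²⁾ solitons follow from the ZS spectrum of the input. A weak seed sets only their positions and phases. The proof applies for $z<T_*/\alpha^2$, that is, until the diffracting residual reaches its own instability threshold. The evolution beyond that point, the case $q=0$, and the two-dimensional setting remain open.
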